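\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{constr}[thm]{Construction}
\newtheorem{example}[thm]{Example}
\def\Q{\mathbb Q}
\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\PP{\mathbb P}
\def\OO{\mathcal O}
\def\cA{\mathcal A}
\def\cR{\mathcal R}
\def\cK{\mathcal K}
\def\ft{\mathfrak t}
\def\fk{\mathfrak k}
\def\fz{\mathfrak z}
\def\<{\langle}
\def\>{\rangle}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\title{Pullbacks in orbifold cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We determine for which geometric structures on the normal bundle an embedding
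of global quotient orbifolds always induces a homomorphism of Chen--Ruan
cohomology rings. For a structure given by a representation $N$ of a compact
connected Lie group, this happens if and only if $N$ is quasi-symmetric and
half the sum of its positive weights is integral up to a Weyl invariant
vector. In this case we construct an explicit functorial pullback. In all other
cases we construct an embedding of projective orbifolds for which no graded
ring homomorphism extends the ordinary pullback.
\end{abstract}
\maketitle

\section*{Introduction}

Let a finite group $G$ act on a complex manifold $Y$. Chen and Ruan \cite{CR}
attach to the orbifold $[Y/G]$ a graded ring $H^*_o([Y/G])$, which contains
the cohomology ring of $Y/G$. Fantechi and G\"ottsche \cite{FG} realized it as
the invariant part of a noncommutative ring $H^*(Y,G)$. At the end of
\cite[\S1]{FG} they point out that it is unclear how to pull back orbifold
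cohomology classes along a general morphism.

Restricting classes to the fixed loci preserves neither the degree nor the
product. The usual remedy is to change the product on the source of the
morphism. This is what Goldin, Holm and Knutson \cite{GHK} and Holm and
Matsumura \cite{HM} do for the fixed locus of a torus action; products twisted
by a vector bundle are studied in general in \cite{EJK}. One could instead try
to keep the product and correct the restriction by an Euler class raised to
fractional powers. Such fractional classes are used as formal symbols in
\cite{CH}, \cite{Ka} and \cite{HW}, and the corresponding classes in rational
$K$-theory are basic in \cite{JKK}. Here we determine when they can be
realized by actual cohomology classes, compatibly with the product, and we show
that when they cannot, no other construction works in general.

Let $K$ be a compact connected Lie group, with character lattice $\Lambda$ and
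Weyl group $W$, and let $N$ be a complex representation of $K$. Following
\v Spenko and Van den Bergh \cite{SV}, $N$ is \emph{quasi-symmetric} if the
weights of $N$ on each line through the origin add up to zero. Let $\rho$ be
half the sum of the weights of $N$ which are positive on some generic
cocharacter. We call $(K,N)$ \emph{admissible} if $N$ is quasi-symmetric and
$$\rho\in\Lambda+(\Lambda\otimes\Q)^W .$$
We consider \emph{inert} equivariant maps $f:X\to Y$, a class which contains
all embeddings (Definition \ref{inert}). An embedding has a
\emph{normal structure of type $(K,N)$} if its normal bundle is associated via
$N$ to a $G$-equivariant principal $K$-bundle; see Definition \ref{normal} for
the general notion.

\begin{mainthm}
The following conditions on $(K,N)$ are equivalent.
\begin{enumerate}
\item The pair $(K,N)$ is admissible.
\item For every finite group $G$ and every inert map $f:X\to Y$ with a normal
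structure of type $(K,N)$, the ordinary pullback $f^*$ extends to a
$G$-equivariant homomorphism of graded rings $H^*(Y,G)\to H^*(X,G)$.
\item For every finite group $G$ and every closed embedding $X\subset Y$ of
connected projective manifolds with faithful $G$-actions and a normal structure
of type $(K,N)$, the ordinary pullback extends to a homomorphism of graded
rings $H^*_o([Y/G])\to H^*_o([X/G])$.
\end{enumerate}
\end{mainthm}

The homomorphism in (2) is given by an explicit formula and is compatible with
composition. The one in (3) is not required to be natural, nor to respect the
twisted sectors. For instance, pullbacks exist for normal bundles of the form
$U\oplus U^\vee$ and for complexifications of real spin bundles. In general they
do not exist for normal bundles with trivial determinant, nor even for
symplectic ones.

In section 1 we compare the products on $X$ and on $Y$. In section 2 we prove
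that (1) implies (2); the main point is an identity between invariant
polynomials for pairs of elements which need not commute. In section 3 we
prove that (3) implies (1). That (2) implies (3) follows by taking invariants.
Section 4 contains examples, and a multiplicative localization theorem for
torus actions preserving a holomorphic symplectic form. The facts on compact
groups that we need are gathered in the appendix.

The theorem falls short of a classification for arbitrary morphisms. We do not
treat disconnected structure groups, and for maps which are not inert we only
show by an example that a pullback need not exist, even if the map is \'etale.
We also prove nothing new about the deeper problem of comparing an orbifold
with its crepant resolutions.

\section{Restriction and the orbifold product}

\subsection*{Notation and conventions}
Manifolds, group actions and the maps $f$ are holomorphic. Principal bundles
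and isomorphisms of complex vector bundles need only be smooth. Cohomology has
complex coefficients, and ring homomorphisms are unital and $\C$-linear. We
write $e(V)$ for the top Chern class of $V$, taken separately on each connected
component of the base.

For a $G$-manifold $Y$ we denote by $G_y$ the stabilizer of a point, and by
$Y^g$ and $Y^\Gamma$ the fixed loci of an element and of a subgroup. If an
element $g$ of finite order acts on a vector space $V$ with eigenvalues
$e^{2\pi i\theta_j}$, where $0\le\theta_j<1$, its \emph{age} is
$a_V(g):=\sum_j\theta_j$. We use the same notation for vector bundles over a
fixed locus.

\subsection*{The product}
We recall what we need from \cite[\S1]{FG}. One has
$H^*(Y,G)=\bigoplus_{g\in G}H^*(Y^g)$. A class $\alpha\in H^k(Y^g)$ defines an
element $\alpha_g$ of degree $k+2a_{T_Y}(g)$, and $v\in G$ acts by
$v(\alpha_g)=(v_*\alpha)_{vgv^{-1}}$.

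Let $g,h$ generate a finite group $\Gamma$, and let $\Sigma$ be the
$\Gamma$-cover of $\PP^1$ with monodromies $g,h,(gh)^{-1}$. For a
representation $V$ of $\Gamma$ put
$$F(V):=\big(V\otimes H^1(\Sigma,\OO_\Sigma)\big)^\Gamma,\qquad
\nu(V):=V^{gh}/V^\Gamma,\qquad R(V):=F(V)\oplus\nu(V).$$
These are additive functors, depending on $(g,h)$, so they also apply to
$\Gamma$-bundles over a manifold with trivial action. The rank formula
\cite[Lemma 1.12]{FG}, applied to the manifold $V$, says that
\begin{equation}\label{rank}
\dim R(V)=a_V(g)+a_V(h)-a_V(gh).
\end{equation}
In particular $R$ vanishes on trivial representations.

Let $i:Y^\Gamma\to Y^{gh}$ be the inclusion; its normal bundle is $\nu(T_Y)$.
The product on $H^*(Y,G)$ is
\begin{equation}\label{product}
\alpha_g\cdot\beta_h=
\Big(i_*\big(\alpha|_{Y^\Gamma}\cdot\beta|_{Y^\Gamma}\cdot e(F(T_Y))\big)\Big)_{gh}.
\end{equation}
It is graded, associative and $G$-equivariant, and
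$H^*_o([Y/G])=H^*(Y,G)^G$.

\subsection*{Inert maps}

\begin{defn}\label{inert}
A $G$-equivariant map $f:X\to Y$ is \emph{inert} if for every $x\in X$ we have
$G_x=G_{f(x)}$, and this group acts trivially on the kernel of $d_xf$.
\end{defn}

Embeddings are inert, as are \'etale maps which preserve stabilizers.
Compositions of inert maps are inert, by complete reducibility. Some condition
on the stabilizers is needed even for \'etale maps; in particular the remark on
\'etale functoriality in \cite[\S1]{FG} should be read with such a condition.

\begin{example}\label{etale}
Let $G=\{\pm1\}$ act on an abelian surface $Y$. Let $X=G\times Y$, with $G$
acting on the first factor, and let $f(g,y)=gy$. Then $f$ is \'etale and
equivariant, and $H^*_o([X/G])=H^*(Y)$. A fixed point of $-1$ defines a twisted
class $\epsilon\in H^2_o([Y/G])$. It annihilates $H^2(Y)^G=H^2(Y)$, and its
square is the class of a point. By Poincar\'e duality a graded ring
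homomorphism extending $f^*$ would send $\epsilon$ to $0$. As $f^*$ does not
kill the class of a point, there is no such homomorphism.
\end{example}

\begin{defn}\label{normal}
For a $G$-equivariant principal $K$-bundle $P$ on $X$ and a representation $V$
of $K$, put $V_P:=P\times_KV$. We say that $P$ is a \emph{normal structure of
type $(K,N)$} for $f:X\to Y$ if there is an isomorphism of $G$-bundles
$$f^*T_Y\oplus A\simeq T_X\oplus N_P\oplus A',$$
where all stabilizers act trivially on the fibers of $A$ and $A'$.
\end{defn}

This holds, with $A=A'=0$, if $f$ is an embedding with normal bundle $N_P$.
We use the letter $f$ also for the induced maps between fixed loci.

\begin{lem}\label{restrict}
Let $f$ be inert with normal structure $P$. Let $g,h\in G$ and
$\Gamma=\<g,h\>$. For every $\gamma\in H^*(Y^\Gamma)$ we have in $H^*(X^{gh})$
$$f^*i_*\big(\gamma\cdot e(F(T_Y))\big)
=i_*\big(f^*\gamma\cdot e(F(T_X))\cdot e(R(N_P))\big).$$
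\end{lem}
\begin{proof}
As $f$ preserves stabilizers, the inverse image of $Y^\Gamma$ under
$X^{gh}\to Y^{gh}$ is $X^\Gamma$. At a point $x\in X^\Gamma$ the differential
$d_xf$ is injective on each nontrivial isotypic component for $\Gamma$. Hence
$\nu(T_X)\to f^*\nu(T_Y)$ is injective on fibers; let $Q$ be its cokernel.
Thus the graph of $X^{gh}\to Y^{gh}$ meets $X^{gh}\times Y^\Gamma$ cleanly,
with excess bundle $Q$. The excess intersection formula \cite[Prop.~3.3]{Q}
shows that the left hand side equals
$$i_*\big(f^*\gamma\cdot e(f^*F(T_Y)\oplus Q)\big).$$
Now restrict the isomorphism of Definition \ref{normal} to $X^\Gamma$ and apply
$R$. Since $R(A)=R(A')=0$, we get
$$f^*F(T_Y)\oplus Q\oplus\nu(T_X)\simeq F(T_X)\oplus R(N_P)\oplus\nu(T_X).$$
So $f^*F(T_Y)\oplus Q$ and $F(T_X)\oplus R(N_P)$ have the same rank and the
same total Chern class, and therefore the same top Chern class.
\end{proof}

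To correct the restriction we thus look for classes $c_g\in H^*(X^g)$ such
that $c_g\cdot c_h=c_{gh}\cdot e(R(N_P))$ on $X^\Gamma$.

\section{Construction of the pullback}

\subsection*{Admissible representations}
Fix a maximal torus $T\subset K$, with Lie algebra $\ft\subset\fk$ and
character lattice $\Lambda$, written additively. We view $\lambda\in\Lambda$ as
a real linear form on $\ft$ by
$\lambda(\exp\xi)=e^{2\pi i\<\lambda,\xi\>}$. Accordingly, for a
representation $V$ of a closed subgroup of $K$, an element $\xi$ of its Lie
algebra and $x\in\R$, let $V_x$ be the subspace on which $\xi$ acts by
$2\pi ix$, and put
$$e_V(\xi):=\prod_xx^{\dim V_x}.$$
We normalize the Chern--Weil homomorphism so that the invariant polynomial
$e_V$ gives the top Chern class of the bundle associated to $V$.

Let $\lambda_1,\dots,\lambda_r$ be the nonzero weights of $N$, repeated
according to multiplicity. A \emph{chamber} is a connected component of the
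complement in $\ft$ of the hyperplanes $\lambda_j^\perp$. For a chamber $C$ and
a line $\ell\subset\Lambda\otimes\R$ through the origin put
$$\rho_C:=\frac12\sum_{\lambda_j>0\text{ on }C}\lambda_j,\qquad
\sigma_\ell:=\sum_{\lambda_j\in\ell}\lambda_j .$$
Thus $N$ is quasi-symmetric if and only if all $\sigma_\ell$ vanish. In this
case, for any two chambers,
\begin{equation}\label{jump}
\rho_{C'}-\rho_C=-\sum_{\substack{\lambda_j>0\text{ on }C\\
\lambda_j<0\text{ on }C'}}\lambda_j\ \in\ \Lambda .
\end{equation}

\begin{defn}
Assume that $N$ is quasi-symmetric. A \emph{shift} is an element
$\delta\in(\Lambda\otimes\Q)^W$ such that $\chi_C:=\delta+\rho_C$ lies in
$\Lambda$ for one, hence for every, chamber $C$. The pair $(K,N)$ is
\emph{admissible} if $N$ is quasi-symmetric and a shift exists.
\end{defn}

Note that $\chi_{wC}=w\chi_C$ for $w\in W$. The $\chi_C$ are the vertices of a
translate of the zonotope $\frac12\sum_j[0,\lambda_j]$, which is used in
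\cite{SV} and \cite{HS} to study derived categories of quotients.

\begin{example}\label{double}
For any representation $U$ the pair $(K,U\oplus U^\vee)$ is admissible.
Indeed, if $\mu_k$ are the weights of $U$, then $\rho_C=\frac12\sum\pm\mu_k$,
and $\delta=-\frac12\sum\mu_k$ is a shift. Since $\sigma_\ell$ and $\rho_C$ are
additive in the representation, $N\oplus U\oplus U^\vee$ is admissible if and
only if $N$ is.
\end{example}

\subsection*{Fractional Euler classes}
For real numbers $x$ and $a\ge0$ we define $x^a$ as usual if $x>0$, as
$|x|^ae^{\pi ia}$ if $x<0$, and we put $0^0=1$ and $0^a=0$ for $a>0$. This is
continuous in $x$, it agrees with the usual power if $a$ is an integer, and
$x^ax^b=x^{a+b}$ in all cases.

By a \emph{commuting pair} $(g,\xi)$ we mean an element $g\in K$ of finite
order together with $\xi\in\fk$ such that $\Ad_g\xi=\xi$. Then $g$ preserves the
eigenspaces $N_x$ of $\xi$, and we put
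$$E(g,\xi):=\prod_xx^{a_{N_x}(g)}.$$
This is invariant under simultaneous conjugation. For $g\in T$ write
$\lambda_j(g)=e^{2\pi i\theta_j(g)}$ with $0\le\theta_j(g)<1$. Then for
$\xi\in\ft$ we have $E(g,\xi)=\prod_j\<\lambda_j,\xi\>^{\theta_j(g)}$.

For an element or a subgroup of $K$ we denote by $Z(\cdot)$ its centralizer and
by $\fz(\cdot)$ the Lie algebra of the centralizer. If $g,h\in K$ generate a
finite group $\Gamma$, then $R(N)$ is a representation of $Z(\Gamma)$.

\begin{lem}\label{formal}
For $\xi\in\fz(\Gamma)$ we have
$E(g,\xi)E(h,\xi)=E(gh,\xi)\,e_{R(N)}(\xi)$.
\end{lem}
\begin{proof}
Each $N_x$ is a representation of $\Gamma$, and $R(N)_x=R(N_x)$. Apply
(\ref{rank}) to each $N_x$.
\end{proof}

The function $E(g,\cdot)$ is usually not a polynomial. For quasi-symmetric $N$
it is a polynomial on each chamber.

\begin{lem}\label{poly}
Let $N$ be quasi-symmetric, and let $g\in T$ have finite order. For each
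chamber $C$ there is a nonzero homogeneous polynomial $p_{g,C}$ on $\ft$, of
degree $a_N(g)$, which agrees with $E(g,\cdot)$ on the closure of $C$. For any
two chambers
\begin{equation}\label{wall}
p_{g,C}=(\rho_{C'}-\rho_C)(g)\cdot p_{g,C'} .
\end{equation}
\end{lem}
\begin{proof}
We treat separately the factor of $E(g,\cdot)$ given by the weights on one line
$\ell$. Let $\mu\in\ell$ be positive on $C$, and write $\lambda_j=k_j\mu$ for
$\lambda_j\in\ell$. Let $s_+$ and $s_-$ be the sums of the $\theta_j(g)$ with
$k_j>0$ and with $k_j<0$, and let $\kappa=\prod|k_j|^{\theta_j(g)}$. The number
$s=s_++s_-$ is an integer, because $e^{2\pi is}=\sigma_\ell(g)=1$.

Where $\mu>0$ the factor equals the polynomial $\kappa e^{\pi is_-}\mu^s$.
Where $\mu<0$ it equals $\kappa e^{\pi is_+}(-\mu)^s$. The quotient of the
first polynomial by the second is
$$e^{\pi i(s_--s_+-s)}=e^{-2\pi is_+}=\Big(-\sum_{k_j>0}\lambda_j\Big)(g).$$
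Multiply over all lines and use (\ref{jump}).
\end{proof}

\begin{constr}\label{cdef}
Let $(K,N)$ be admissible and fix a shift $\delta$. For $g\in T$ of finite
order and $\xi\in\ft$ put
$$c(g,\xi):=\chi_C(g)\,p_{g,C}(\xi).$$
By (\ref{wall}) this does not depend on $C$. In particular
\begin{equation}\label{onchamber}
c(g,\xi)=\chi_C(g)\,E(g,\xi)\qquad\text{whenever }\xi\in\overline C .
\end{equation}
As $\chi_{wC}=w\chi_C$, it follows that $c(wg,w\xi)=c(g,\xi)$ for $w\in W$. By
(A1) in the appendix, $c$ extends uniquely to a conjugation invariant function
on all commuting pairs.

For fixed $g$, the function $c(g,\cdot)$ on $\fz(g)$ is $Z(g)$-invariant, and
its restriction to a Cartan subalgebra is a homogeneous polynomial of degree
$a_N(g)$. By Chevalley's restriction theorem $c(g,\cdot)$ is itself a
homogeneous polynomial of this degree. Clearly $c(1,\cdot)=1$.
\end{constr}

\subsection*{The cocycle identity}

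\begin{prop}\label{cocycle}
Let $g,h\in K$ generate a finite group $\Gamma$. For all $\xi\in\fz(\Gamma)$,
$$c(g,\xi)\,c(h,\xi)=c(gh,\xi)\,e_{R(N)}(\xi).$$
\end{prop}
\begin{proof}
After conjugation we may assume that $\xi\in\ft$. The centralizer $L$ of $\xi$
is connected and contains $T$ and $\Gamma$. It acts on $N_0$, the kernel of
$\xi$ in $N$.

By (\ref{onchamber}) we have $|c|=|E|$ on all commuting pairs. So by Lemma
\ref{formal} the two sides have the same absolute value. If $g$ or $h$ acts
nontrivially on $N_0$, then $E(g,\xi)E(h,\xi)=0$ and both sides vanish.

We may therefore assume that $\Gamma$ acts trivially on $N_0$. Let $D$ be the
product of those simple factors of the commutator subgroup of $L$ which act
trivially on $N_0$. Then $L':=DT$ is a compact connected subgroup of $L$ with
maximal torus $T$, and $\Gamma\subset L'$ by (A2).

Choose a chamber $C$ with $\xi\in\overline C$. We claim that every element $w$
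of the Weyl group of $L'$ preserves $C$. As $w\xi=\xi$, the closure of $wC$
also contains $\xi$. Hence a weight $\lambda_j$ with
$\<\lambda_j,\xi\>\ne0$ has the same sign on $C$ and on $wC$. If
$\<\lambda_j,\xi\>=0$, the weight space of $\lambda_j$ lies in $N_0$. Since $w$
is represented by an element of $D$, which acts trivially on $N_0$, we get
$w\lambda_j=\lambda_j$. So again $\lambda_j$ has the same sign on $C$ and on
$wC$. This proves the claim.

It follows that $\chi_C$ is invariant under the Weyl group of $L'$. By (A3) it
extends to a character $\psi$ of $L'$. Every element of $\Gamma$ is conjugate
into $T$ by an element of $L'$, and such an element fixes $\xi$. Thus
(\ref{onchamber}) gives $c(v,\xi)=\psi(v)E(v,\xi)$ for all $v\in\Gamma$. The
result follows from $\psi(g)\psi(h)=\psi(gh)$ and Lemma \ref{formal}.
\end{proof}

\subsection*{The pullback}
Let $P$ be a $G$-equivariant principal $K$-bundle on $X$, and let
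$\Gamma\subset G$ be a subgroup. A point $p\in P$ over $X^\Gamma$ defines a
homomorphism $\tau_p:\Gamma\to K$ by $v\cdot p=p\cdot\tau_p(v)$. Nearby
homomorphisms from a finite group to $K$ are conjugate. So on a connected
component of $X^\Gamma$ all the $\tau_p$ are conjugate to a fixed $\tau$, and
$P_\tau:=\{p\mid\tau_p=\tau\}$ is a reduction of $P$ to the structure group
$Z(\tau(\Gamma))$. On this component $\Gamma$ acts on $N_P$ through $\tau$.

Taking $\Gamma=\<g\>$, we define $c_g\in H^*(X^g)$ to be, on each component,
the characteristic class of $P_\tau$ given by the invariant polynomial
$c(\tau(g),\cdot)$. It does not depend on the choice of $\tau$, because $c$ is
conjugation invariant.

\begin{thm}\label{existence}
Let $(K,N)$ be admissible with shift $\delta$, and let $f:X\to Y$ be inert with
a normal structure $P$ of type $(K,N)$. Then
$$f^\natural:H^*(Y,G)\to H^*(X,G),\qquad
\alpha_g\mapsto(c_g\cdot f^*\alpha)_g$$
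is a $G$-equivariant homomorphism of graded rings which extends $f^*$.

Let $f':Y\to Y'$ be inert with data $(K',N',\delta',P')$, and give $f'\circ f$
the data $(K\times K',\,N\oplus N',\,\delta+\delta',\,P\times_Xf^*P')$. Then
$(f'\circ f)^\natural=f^\natural\circ f'^\natural$.
\end{thm}
\begin{proof}
We have $c_1=1$, so $f^\natural$ extends $f^*$. The degree of $c_g$ is
$2a_{N_P}(g)=2a_{f^*T_Y}(g)-2a_{T_X}(g)$, so $f^\natural$ preserves degrees.
An element $v\in G$ identifies $P|_{X^g}$ with its automorphism $g$ and
$P|_{X^{vgv^{-1}}}$ with its automorphism $vgv^{-1}$. Hence
$v_*c_g=c_{vgv^{-1}}$, and $f^\natural$ is equivariant.

Let $\Gamma=\<g,h\>$, and fix a component of $X^\Gamma$ with its reduction
$P_\tau$. The restrictions of $c_g$, $c_h$, $c_{gh}$ to this component are the
characteristic classes of $P_\tau$ given by the restrictions of
$c(\tau(g),\cdot)$, $c(\tau(h),\cdot)$, $c(\tau(gh),\cdot)$ to
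$\fz(\tau(\Gamma))$. The bundle $R(N_P)$ is associated to $P_\tau$ via $R(N)$.
By (\ref{rank}), the polynomial $e_{R(N)}$ is the same whether $R$ is formed
with $(g,h)$ or with $(\tau(g),\tau(h))$. So Proposition \ref{cocycle} gives
$$c_g\cdot c_h=c_{gh}\cdot e(R(N_P))\qquad\text{in }H^*(X^\Gamma).$$
Omitting restrictions from the notation, Lemma \ref{restrict} and the
projection formula now give
\begin{align*}
c_{gh}\cdot f^*i_*\big(\alpha\cdot\beta\cdot e(F(T_Y))\big)
&=i_*\big(f^*\alpha\cdot f^*\beta\cdot e(F(T_X))\cdot c_{gh}\cdot e(R(N_P))\big)\\
&=i_*\big(c_gf^*\alpha\cdot c_hf^*\beta\cdot e(F(T_X))\big).
\end{align*}
By (\ref{product}) this means that
$f^\natural(\alpha_g\cdot\beta_h)=f^\natural(\alpha_g)\cdot f^\natural(\beta_h)$.

For the last statement, $P\times_Xf^*P'$ is a normal structure for $f'\circ f$,
as one sees by combining the two isomorphisms of Definition \ref{normal}. The
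chambers for $N\oplus N'$ are products of chambers. By (\ref{onchamber}) the
function $c$ for $K\times K'$ is therefore the product of those for $K$ and
$K'$, and the same holds for the classes $c_g$.
\end{proof}

\begin{rem}
Two shifts differ by an element of $\Lambda^W$, that is by a character $\psi$
of $K$. Changing the shift multiplies $c_g$ by the root of unity
$\psi(\tau(g))$. If $K$ is semisimple, the only possible shift is $0$.
\end{rem}

\section{The converse}

Here is the obstruction in a simple case. Let $g$ be of order $3$ and let it
act on the bundle $\OO(1,0)\oplus\OO(0,1)$ over $B=\PP^3\times\PP^3$ with
eigenvalues $e^{2\pi i/3}$ and $e^{4\pi i/3}$. In the orbifold cohomology of the
total space, the twisted class $1_g$ satisfies $(1_g)^3=x_1x_2^2$, where
$x_1,x_2$ are the hyperplane classes. But $x_1x_2^2$ is not a cube in $H^*(B)$,
so there is no pullback to the zero section. To detect the integrality
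condition as well, we need a base on which the Weyl group acts.

\begin{thm}\label{converse}
Assume that $(K,N)$ is not admissible. Then there are a finite group $G$ and a
closed embedding $X\subset Y$ of connected projective manifolds with faithful
$G$-actions, whose normal bundle is of the form $N_P$, such that no
homomorphism of graded rings $H^*_o([Y/G])\to H^*_o([X/G])$ extends the
restriction $H^*(Y)^G\to H^*(X)^G$.
\end{thm}

We construct an embedding for an arbitrary pair $(K,N)$, and show that if such
a homomorphism exists, then the pair is admissible.

\subsection*{The embedding}
Fix a faithful representation $U$ of $K$, and put $V:=U\oplus U^\vee$ and
$N':=N\oplus V$. By Example \ref{double} it is enough to show that $(K,N')$ is
admissible. In this section $\lambda_j$, $\theta_j$, $\sigma_\ell$, $\rho_C$ and
$p_{g,C}$ refer to $N'$.

Let $m$ be a positive multiple of $|W|$ such that no nonzero $\sigma_\ell$ lies
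in $m\Lambda$. Let $T[m]$ be the $m$-torsion subgroup of $T$. By (A4) the
normalizer of $T$ has a subgroup $G$ which is an extension of $W$ by $T[m]$.

\begin{constr}\label{base}
Embed $\Lambda$ equivariantly into a permutation lattice $\Lambda'=\Z^I$ of
$W$, for instance into the coinduced module $\Hom(\Z[W],\Lambda)$. Dually we
get a $W$-equivariant homomorphism $T':=U(1)^I\to T$. Let $M$ be a large
integer, to be specified below. Let $B_0$ be a smooth complete intersection of
dimension $M$ in a projective space on which $W$ acts linearly, such that the
action on $B_0$ is free \cite[Prop.~15]{Se}. Put
$$B:=(\PP^M)^I\times B_0,\qquad \widetilde B:=(S^{2M+1})^I\times B_0 .$$
Then $\widetilde B\to B$ is a principal $T'$-bundle. The group $W$ acts on both
spaces, by permuting the factors indexed by $I$ and through its action on
$B_0$; the action on $B$ is free. Let $G$ act on $B$ through $W$.

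Put $P:=\widetilde B\times_{T'}K$. An element $v\in G$ with image $w\in W$ acts
on $P$ by $v[b,k]:=[wb,vk]$. This is well defined because $T'\to T$ is
equivariant. A vector bundle associated to $P$ is a sum of holomorphic line
bundles $L_\lambda$, one for each weight $\lambda$. The group $G$ acts on it
holomorphically, and $g\in T[m]$ acts on $L_\lambda$ by $\lambda(g)$.

Finally, with $\PP$ denoting the bundle of lines, put
$$X:=\PP(V_P\oplus\OO_B),\qquad Y:=X\times_B\PP(N_P\oplus\OO_B).$$
The zero sections give $G$-equivariant embeddings $B\subset X\subset Y$. Their
normal bundles are $V_P$ and the pullback of $N_P$. The actions on $X$ and $Y$
are faithful, since $W$ acts freely on $B$ and $T[m]$ acts faithfully on $V$.
\end{constr}

We identify $\Lambda'$ with $H^2((\PP^M)^I,\Z)$ in such a way that
$c_1(L_\lambda)=\lambda$. Let $\eta_0$ be the hyperplane class of $B_0$ and put
$\cA:=\Sym(\Lambda'\otimes\C)[\eta_0]$, with generators in degree $2$. The
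natural $W$-equivariant map $\cA\to H^*(B)$ is bijective in degrees $<M$, by
the Lefschetz hyperplane theorem. The group $W$ acts faithfully on $\cA$.

Let $\eta_1,\eta_2\in H^2(Y)^G$ be the classes of the divisors at infinity of
the two projective bundles; they restrict to zero on $B$. Choose weight bases
of $V$ and $N$. The coordinate corresponding to $\lambda_j$ vanishes on a smooth
divisor $D_j\subset Y$, of class $d_j=\lambda_j+\eta_1$ or
$d_j=\lambda_j+\eta_2$ according as $\lambda_j$ comes from $V$ or from $N$.
For $g\in T[m]$, the transverse intersection
$$Y_g:=\bigcap_{\theta_j(g)\ne0}D_j$$
is the component of $Y^g$ which contains $B$. Let $y_g\in H^*(Y,G)$ be the unit
of $H^*(Y_g)$, placed in the summand of $g$. Put
$$r_j(g,h):=\theta_j(g)+\theta_j(h)-\theta_j(gh)\in\{0,1\}.$$

\begin{lem}\label{toric}
For $g,h\in T[m]$ we have $y_g\cdot y_h=\prod_jd_j^{\,r_j(g,h)}\cdot y_{gh}$.
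\end{lem}
\begin{proof}
The normal bundle of $Y_g\cap Y_h$ in $Y$ is the sum of the line bundles
$\OO(D_j)$ for which $\lambda_j$ is nontrivial on $\<g,h\>$, and this group acts
on $\OO(D_j)$ by $\lambda_j$. By (\ref{rank}), $R(T_Y)$ is the sum of the
$\OO(D_j)$ with $r_j(g,h)=1$. Those with $\theta_j(gh)\ne0$ make up $F(T_Y)$.
Those with $\theta_j(gh)=0$ make up $\nu(T_Y)$, and the corresponding divisors
cut out $Y_g\cap Y_h$ in $Y_{gh}$. Now apply (\ref{product}).
\end{proof}

Let $\cR$ be the free $\cA[\eta_1,\eta_2]$-module on symbols $y_g$, $g\in T[m]$,
where $\eta_1,\eta_2$ are now variables of degree $2$ and $y_g$ has degree
$2a_{N'}(g)$. The formula of Lemma \ref{toric} makes $\cR$ a commutative graded
algebra. The group $W$ acts on it by automorphisms, with $wy_g=y_{wg}$. The
Lemma gives a $G$-equivariant homomorphism $\cR\to H^*(Y,G)$, hence a
homomorphism of graded algebras
\begin{equation}\label{model}
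\cR^W\to H^*_o([Y/G]).
\end{equation}
The algebra $\cR^W$ is finitely generated and does not depend on $M$. Choose a
finite homogeneous presentation whose generators include generators of
$\cA[\eta_1,\eta_2]^W$. We take $M$ larger than the degrees of all generators
and relations.

\subsection*{Proof of Theorem \ref{converse}}
Suppose that a homomorphism of graded rings
$\Phi:H^*_o([Y/G])\to H^*_o([X/G])$ extends the restriction. Let $\cK$ be the
field of fractions of $\cA$.

\begin{lem}\label{descent}
There are elements $b_g\in\cK$, for $g\in T[m]$, such that $b_1=1$ and
$$b_gb_h=\prod_j\lambda_j^{r_j(g,h)}\cdot b_{gh},\qquad
b_{wg}=wb_g\quad(w\in W).$$
\end{lem}
\begin{proof}
The pair $(K,V)$ is admissible, so Theorem \ref{existence} gives a homomorphism
$H^*(X,G)\to H^*(B,G)$. The group $T[m]$ acts trivially on $B$, and the other
elements of $G$ have no fixed points. So $H^*(B,G)$ is the group algebra of
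$T[m]$ over $H^*(B)$, and the augmentation $H^*(B,G)\to H^*(B)$ is an
equivariant homomorphism of graded rings. Composing (\ref{model}), $\Phi$ and
these two maps we get a graded homomorphism $\cR^W\to H^*(B)^W$.

By the choice of $M$ it lifts to a graded homomorphism $\Psi:\cR^W\to\cA^W$:
the images of the generators lift uniquely, and the lifts satisfy the
relations. On $\cA[\eta_1,\eta_2]^W$ the map $\Psi$ is given by setting
$\eta_1=\eta_2=0$, because this holds on generators. Put
$\overline\cR:=\cR/(\eta_1,\eta_2)$. As $\eta_1$ and $\eta_2$ are invariant,
$\Psi$ factors through a homomorphism of $\cA^W$-algebras
$\overline\cR^W\to\cA^W$.

The extension $\cK/\cK^W$ is Galois with group $W$. By Galois descent,
$$\overline\cR\otimes_{\cA}\cK=\overline\cR^W\otimes_{\cA^W}\cK .$$
Hence $\Psi$ extends to a $W$-equivariant homomorphism of $\cK$-algebras
$\overline\cR\otimes_\cA\cK\to\cK$. Let $b_g$ be the image of $y_g$.
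\end{proof}

We first show that $N'$ is quasi-symmetric. Applying the relation of Lemma
\ref{descent} to the pairs $(g,g^k)$, $1\le k<m$, we find
\begin{equation}\label{power}
b_g^m=\prod_j\lambda_j^{m\theta_j(g)} .
\end{equation}
A nonzero element of a line $\ell$ is a prime element of the polynomial ring
$\cA$. Comparing orders of vanishing along it in (\ref{power}), we see that
$\sum_{\lambda_j\in\ell}\theta_j(g)$ is an integer. Thus $\sigma_\ell(g)=1$ for
all $g\in T[m]$, that is $\sigma_\ell\in m\Lambda$. By the choice of $m$ we
get $\sigma_\ell=0$.

It remains to find a shift. Fix a chamber $C$ and put $\rho:=\rho_C$. The
polynomials $p_{g,C}$ of Lemma \ref{poly} lie in
$\Sym(\Lambda\otimes\C)\subset\cA$. They satisfy (\ref{power}) and the product
relation of Lemma \ref{descent}, since they do so as functions on $C$.
Therefore $b_g/p_{g,C}$ is an $m$-th root of unity which depends
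multiplicatively on $g$. So there is $\chi\in\Lambda$ such that
$$b_g=\chi(g)\,p_{g,C}\qquad\text{for all }g\in T[m].$$
We have $wp_{g,C}=p_{wg,wC}$ and $\rho_{wC}=w\rho$. By (\ref{wall}), the
equation $b_{wg}=wb_g$ becomes
$$(\chi+w\rho-\rho)(wg)=\chi(g)=(w\chi)(wg).$$
As this holds for all $g\in T[m]$, there are $u_w\in\Lambda$ with
$w(\chi-\rho)=\chi-\rho+mu_w$. Put
$$\delta:=\frac1{|W|}\sum_{w\in W}w(\chi-\rho)
=\chi-\rho+\frac m{|W|}\sum_{w\in W}u_w .$$
Then $\delta$ is $W$-invariant, and $\delta+\rho\in\Lambda$ because $|W|$
divides $m$. So $(K,N')$ is admissible. This proves Theorem \ref{converse}, and
with it the Theorem of the introduction. \qed

\section{Examples and localization}

\subsection*{Classical structures}

\begin{example}
(1) The standard representations of $U(r)$, $r\ge1$, and of $SU(r)$, $r\ge3$,
are not quasi-symmetric. So neither general embeddings, nor those whose normal
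bundle has equivariantly trivial determinant, admit pullbacks in general.

(2) The standard representation of $Sp(k)$ has weights $\pm x_1,\dots,\pm x_k$,
where the $x_j$ form a basis of $\Lambda$. It is quasi-symmetric, but
$\rho=\frac12\sum x_j$ is not integral and there are no nonzero Weyl invariants.
So it is not admissible.

(3) For the same reason $(SO(r),\C^r)$ is not admissible if $r\ge3$. On the
other hand $(\mathit{Spin}(r),\C^r)$ is admissible, since $\rho$ is a weight of
a spin representation.

(4) The representation $\Sym^k\C^2$ of $SU(2)$ is admissible if and only if
$k\not\equiv1\bmod4$. Indeed $\Lambda=\Z$, and $\rho=j^2/2$ for $k=2j-1$, while
$\rho=j(j+1)/2$ for $k=2j$.

(5) The representation of $U(1)$ with weights $1,1,-2$ is admissible, although
it is not self-dual.
\end{example}

The representations excluded in (4) are those with Witten's $SU(2)$ anomaly
\cite{Wi}. Integrality conditions of a similar kind appear in the construction
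of Coulomb branches for symplectic representations \cite{B*}, \cite{Te}.

\subsection*{Fixed loci}
In the case of Example \ref{double} the pullback has a simple form.

\begin{cor}\label{polarized}
Let $X\subset Y$ be a $G$-invariant submanifold whose normal bundle is
isomorphic to $U\oplus U^\vee$ for a $G$-bundle $U$. Then
\begin{equation}\label{explicit}
\alpha_g\mapsto
\Big(e^{\pi i\,a_U(g^{-1})}\cdot e(U/U^g)\cdot\alpha|_{X^g}\Big)_g
\end{equation}
is a $G$-equivariant homomorphism of graded rings $H^*(Y,G)\to H^*(X,G)$.
\end{cor}
\begin{proof}
Treating the $G$-orbits of components of $X$ separately, we may assume that $U$
has constant rank $k$. Apply Theorem \ref{existence} to its unitary frame
bundle, with $K=U(k)$ and weights $\pm x_1,\dots,\pm x_k$. Let $C$ be the
chamber where all $x_j$ are positive and let $\delta=-\rho_C$, so that
$\chi_C=0$. If $g\in T$ has eigenvalues $e^{2\pi i\theta_j}$ on $\C^k$, then on
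$C$
$$c(g,\cdot)=\prod_{\theta_j\ne0}x_j^{\theta_j}(-x_j)^{1-\theta_j}
=\prod_{\theta_j\ne0}e^{\pi i(1-\theta_j)}x_j .$$
This is (\ref{explicit}).
\end{proof}

Let a compact torus $S$ act on $Y$, commuting with $G$. Using $S$-equivariant
cohomology in (\ref{product}) one gets a ring $H^*_S(Y,G)$. As noted in
\cite{HM}, the inclusion of the fixed locus of $S$ does not in general induce a
homomorphism of orbifold cohomology rings. In the holomorphic symplectic case
it does, with the ordinary Chen--Ruan product on the fixed locus.

\begin{cor}
Let $Y$ be a smooth quasi-projective variety with commuting algebraic actions
of $G$ and of the complexification of $S$, both preserving a holomorphic
symplectic form. Then there is a $G$-equivariant homomorphism of graded
$H^*(BS)$-algebras
$$H^*_S(Y,G)\to H^*(Y^S,G)\otimes H^*(BS)$$
which extends the restriction. It becomes an isomorphism over the field of
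fractions of $H^*(BS)$.
\end{cor}
\begin{proof}
Choose a cocharacter of $S$ on which no weight of the normal bundle of
$X:=Y^S$ vanishes. Let $U$ be the sum of the positive weight spaces. It is a
$G\times S$-bundle, and the symplectic form identifies the sum of the negative
weight spaces with $U^\vee$. The proofs of Lemma \ref{restrict} and Theorem
\ref{existence} use only the excess intersection formula, the projection
formula and characteristic classes, so they apply to $S$-equivariant cohomology
as well. Thus (\ref{explicit}) defines the homomorphism.

By the localization theorem, $H^*_S(Y^g)\to H^*_S(X^g)$ is an isomorphism over
the field of fractions. Over this field the equivariant class $e(U/U^g)$ is
invertible, since all weights of $S$ on $U$ are nonzero.
\end{proof}

\section*{Appendix}

We use the following standard facts: in a compact connected Lie group every
element lies in a maximal torus, all maximal tori are conjugate and contain the
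center, and the centralizer of an element of the Lie algebra is connected.

\smallskip
(A1) \emph{Every commuting pair $(g,\xi)$ is conjugate to a pair in
$T\times\ft$. Two pairs in $T\times\ft$ which are conjugate under $K$ are
conjugate under $W$.}

The element $g$ lies in a maximal torus of the connected group $Z(\xi)$. This
is a maximal torus of $K$ whose Lie algebra contains $\xi$, and the first
statement follows. If $k\in K$ maps one pair in $T\times\ft$ to another, then
$T$ and $kTk^{-1}$ are maximal tori of the identity component of the
centralizer of the second pair. After multiplying $k$ by an element of this
group we may assume that $k$ normalizes $T$.

\smallskip
(A2) \emph{Let $L$ be compact and connected with maximal torus $T$, and let $V$
be a representation of $L$. Let $D$ be the product of the simple factors of
$[L,L]$ which act trivially on $V$. Then the kernel of $V$ is contained in
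$DT$.}

Let $D'$ be the product of the remaining simple factors. Its Lie algebra acts
faithfully on $V$, so an element $v$ of the kernel centralizes $D'$. Write
$v=dd'z$ with $d\in D$, $d'\in D'$ and $z$ central. Then $d'$ centralizes $D'$,
so it is central in $L$, and $d'z\in T$.

\smallskip
(A3) \emph{Let $L$ be compact and connected with maximal torus $T$. A character
of $T$ which is invariant under the Weyl group extends to $L$.}

Such a character vanishes on the coroots, hence on the maximal torus
$T\cap[L,L]$ of $[L,L]$. So it is a character of $T/(T\cap[L,L])=L/[L,L]$.

\smallskip
(A4) \emph{If $|W|$ divides $m$, the normalizer of $T$ in $K$ has a subgroup
$G$ which maps onto $W$ and satisfies $G\cap T=T[m]$.}

The normalizer is an extension of $W$ by $T$, and its class in $H^2(W,T)$ is
killed by $m$. By the exact sequence $1\to T[m]\to T\to T\to1$, this class
comes from $H^2(W,T[m])$. So there is a set-theoretic section whose cocycle
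takes values in $T[m]$. Its image and $T[m]$ generate the required group.

\end{document}
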